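\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\genus}{genus}

\title[Compactness of $\lambda$-Surfaces without Area Bounds]{Compactness of $\lambda$-Surfaces without Area Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gaussian area $\F$ of a properly embedded $\lambda$-surface of genus $g$ in $\mb R^3$ with $|\lambda|\le\Lambda$ satisfies $(1+|\lambda|\F)\,\F\log(2+\F)\le C(\Lambda)(1+g)$. This removes the area growth hypothesis from Sun's compactness theorem. For self-shrinkers it improves the linear bound in the genus to $O(g/\log g)$. We also bound the number of necks that can pinch, prove a rigidity theorem for $\lambda$-surfaces of genus zero, and show that multiplicity two convergence does occur among embedded spheres.
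\end{abstract}

\maketitle

\section{Introduction}
A surface $\Sigma\subset\mb R^3$ with unit normal $\n$ and mean curvature $H=\dv\n$ is called a {\bf $\lambda$-surface} if
\begin{equation}\label{eq}
H=\frac{\langle x,\n\rangle}{2}+\lambda .
\end{equation}
These are the critical points, for fixed enclosed Gaussian volume, of the Gaussian area
\[\F(\Sigma)=\int_\Sigma\gamma,\qquad \gamma=e^{-|x|^2/4}.\]
The case $\lambda=0$ is that of self-shrinkers.

In this paper, a {\bf properly embedded} $\lambda$-surface is the nonempty smooth boundary $\Sigma=\partial\Omega$ of an open set, with $\n$ pointing out of $\Omega$. Every connected surface without boundary that is properly embedded in the usual sense has this form. Passing to the other side of $\Sigma$ changes the sign of $\lambda$, so we can always arrange that $\lambda\ge0$. The genus is the supremum of the total genus of compact subsurfaces.

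Sun \cite{Sun} proved a compactness theorem for complete embedded $\lambda$-surfaces under three uniform bounds: on the genus, on $|\lambda|$, and on the area growth, $\area(\Sigma\cap B_R(x_0))\le C(x_0)R^2$. The last bound implies properness. We show that, for proper surfaces, no hypothesis on the area is needed.

\begin{theorem}\label{main}
Let $\Sigma_i=\partial\Omega_i$ be properly embedded $\lambda_i$-surfaces of genus at most $g$, with $0\le\lambda_i\le\Lambda$. After passing to a subsequence, $\lambda_i\to\lambda$ and one of the following holds.
\begin{enumerate}
\item $\lambda>0$. Away from a set $\mc S$ of at most $C(\Lambda)(1+g)$ neck pinching points, $\Sigma_i$ converges smoothly with multiplicity one to a self-touching $\lambda$-surface.
\item $\lambda=0$, and $\Sigma_i$ converges smoothly with multiplicity one to a connected properly embedded self-shrinker of genus at most $g$.
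\item $\lambda=0$ and $\lambda_i>0$. Away from a set $\mc S$ of neck pinching points, $\Sigma_i$ converges smoothly with multiplicity two to a connected properly embedded self-shrinker $\Sigma$, and
\[2\genus(\Sigma)+\#\mc S\le g+1.\]
Each compact subset of $\mb R^3\setminus\Sigma$ lies in $\Omega_i$ for large $i$. Over each compact subset of $\Sigma\setminus\mc S$, the distance between the two sheets is $O(\lambda_i)$.
\end{enumerate}
\end{theorem}

Convergence is meant on compact sets. A {\bf self-touching} $\lambda$-surface is a smooth proper immersion satisfying \eqref{eq} whose only non-embedded points are double points, where two sheets with opposite normals touch without crossing. A point $p$ is a {\bf neck pinching point} if, for every small $s>0$ and all large $i$, the surface $\Sigma_i\cap B_s(p)$ is connected and has two boundary curves, one for each of two sheets of the limit through $p$.

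The main new ingredient is an effective area estimate.

\begin{theorem}\label{areathm}
A properly embedded $\lambda$-surface $\Sigma$ of genus at most $g$ with $|\lambda|\le\Lambda$ has finite Gaussian area $\F=\F(\Sigma)$, and
\begin{equation}\label{areaineq}
(1+|\lambda|\F)\,\F\log(2+\F)\le C(\Lambda)(1+g).
\end{equation}
In particular $\F\le C(\Lambda)(1+g)/\log(2+g)$. For each fixed $\lambda\ne0$ we have $\F=O(\sqrt{g/\log g})$ as $g\to\infty$.
\end{theorem}

Theorem \ref{main} also gives a rigidity theorem without any convexity assumption.

\begin{theorem}\label{rigid}
For each $D$ there is $\delta_D>0$ with the following property. Let $\Sigma$ be an embedded $\lambda$-surface diffeomorphic to $S^2$, oriented by the outward normal, with diameter at most $D$ and $0\le\lambda\le\delta_D$. Then $\Sigma$ is the round sphere of radius $\sqrt{\lambda^2+4}-\lambda$ centered at the origin.
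\end{theorem}

One might hope that alternative (3) does not occur for connected surfaces. It does.

\begin{theorem}\label{example}
There are embedded $\lambda_i$-surfaces diffeomorphic to $S^2$, with $\lambda_i\to0$, which converge with multiplicity two to the sphere of radius $2$, with exactly one neck pinching point. With respect to the outward normal, their constants $\lambda_i$ are negative.
\end{theorem}

These spheres attain equality in the neck count in (3). They also show that Theorem \ref{rigid} fails for small negative $\lambda$.

\subsection{Area and Genus}
For embedded minimal surfaces in positive Ricci curvature, the eigenvalue estimate of Choi--Wang \cite{ChW} and the Yang--Yau inequality \cite{YY} bound the area linearly in the genus. This is why the compactness theorem of Choi--Schoen \cite{CS} has no area hypothesis. Colding--Minicozzi \cite{CM1} proved compactness for self-shrinkers with bounded area growth. Ding--Xin \cite{DX} carried the eigenvalue estimate and the linear bound over to closed self-shrinkers, and Brendle--Tsiamis \cite{BT} proved the eigenvalue estimate for all properly embedded ones. To our knowledge, the sublinear bound in Theorem \ref{areathm} is new even for $\lambda=0$.

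The Choi--Wang argument adds the Reilly formulas for the two sides of $\Sigma$. For $\lambda\neq0$, one side contributes a term of the wrong sign, so a different argument is needed. The closest result we know in that direction is due to Meeks--Tinaglia \cite{MT}, who bounded the area of embedded surfaces of fixed genus and fixed nonzero constant mean curvature in flat $3$-tori. Their proof uses the lamination theory of such surfaces. Ours is direct, and it is uniform as $\lambda\to0$.

As for rigidity, convex closed $\lambda$-surfaces are round if $\lambda>0$ by Heilman \cite{He}, and if $|\lambda|$ is small in terms of the diameter by Sun \cite{Sun}. Brendle \cite{B3} proved that closed embedded self-shrinkers of genus zero are round. Cheng--Lai--Wei constructed non-round embedded spheres which are convex, for a range of negative $\lambda$ \cite{CLW1}, and mean convex, for large positive $\lambda$ \cite{CLW3}. They also constructed pairs of tori for small negative $\lambda$ \cite{CLW2}.

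\subsection{Compactness Theorem}
Let $\lambda\ge0$. We work only on the side $\Omega$, and study the radius $r(x)$ of the largest ball in $\Omega$ tangent to $\Sigma$ at $x$. For a large constant $M$, we split a bounded part of $\Sigma$ into three pieces.
\begin{itemize}
\item Where the curvature is large, the area is small by the Gauss--Bonnet theorem.
\item Where the curvature is moderate and $r\ge1/M$, the area is $O(M)$, because disjoint normal segments fill a bounded volume.
\item On the rest, a differential inequality for $r$ gives a Poincar\'e inequality of stability type.
\end{itemize}
The Codazzi equation shows that the region of large curvature can be cut off with Dirichlet energy $O((g+\F)/\log M)$. We then take $M$ proportional to $\F$. The same Poincar\'e inequality bounds the multiplicity in Theorem \ref{main}.

Differentiating a two-point function to study the inscribed radius is an idea of Andrews \cite{A}, developed by Brendle \cite{B1,B2}. Niu \cite{N} recently combined the inscribed radius with a volume estimate for properly embedded hypersurfaces of positive mean curvature. What we add is an inequality in divergence form with no negative $|A|^2$ term, and its use against the topology. Once the area is bounded, we follow the scheme of \cite{CS,W,CM1,Sun}. We include that argument because Theorem \ref{areathm} gives local area bounds, rather than the quadratic growth assumed in \cite{Sun}.

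We do not know whether the dependence on $g$ in \eqref{areaineq} is optimal, for instance whether self-shrinkers satisfy $\F^2\le C(1+g)$. Nor do we decide whether $\mc S$ can be nonempty in alternative (1).

\subsection{Organization of the Paper}
Section 2 treats the inscribed radius. Theorem \ref{areathm} is proved in Section 3, Theorem \ref{main} in Section 4, and Theorems \ref{rigid} and \ref{example} in Section 5.

\section{Inscribed Radius}
In this section $\Sigma=\partial\Omega$ is a properly embedded $\lambda$-surface with $\lambda\ge0$. We write $A=\nabla\n$ for the shape operator, $\kappa_1\ge\kappa_2$ for its eigenvalues, and $e_1,e_2$ for principal directions.

\subsection{Properties of the Inscribed Radius}
For $x\in\Sigma$ let
\[r(x)=\sup\{t>0:\ B_t(x-t\n(x))\subset\Omega\}\in(0,\infty].\]
Fix $R\ge1$ and $M\ge4(R+\lambda)$, and put
\[U=\{x\in\Sigma:\ |x|<R,\ |A|<M/2\},\qquad \bar r=\min\{r,1/M\}.\]

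\begin{lemma}\label{volume}
$\area(U\cap\{r\ge1/M\})\le4M\,|B_{R+1}|$.
\end{lemma}
\begin{proof}
If $0<t<1/M\le r(x)$, then $x$ is the unique point of $\Sigma$ nearest to $x-t\n(x)$. So $(x,t)\mapsto x-t\n(x)$ maps $(U\cap\{r\ge1/M\})\times(0,1/M)$ injectively into $B_{R+1}$. Its Jacobian is $(1-t\kappa_1)(1-t\kappa_2)\ge1/4$.
\end{proof}

\begin{lemma}\label{semiconcave}
The function $\bar r$ is locally semiconcave on $U$. If $x\in U$ and $r(x)<1/M$, then the boundary of the ball $B_{r(x)}(x-r(x)\n(x))$ contains a point $y\in\Sigma$ with $y\ne x$.
\end{lemma}
\begin{proof}
We have
\[\frac1{\bar r(x)}=\max\Big\{M,\ \sup_{y\in\Sigma\setminus\{x\}}Q(x,y)\Big\},\qquad Q(x,y)=\frac{2\langle x-y,\n(x)\rangle}{|x-y|^2}.\]
Fix $x_0\in U$. By embeddedness and Taylor's theorem, there is $\delta>0$ such that $Q<M$ whenever $x,y\in\Sigma\cap B_{2\delta}(x_0)$. Also $Q\le2/|x-y|$. So for $x\in B_\delta(x_0)$ we may restrict $y$ to a fixed compact subset of $\Sigma\setminus B_{2\delta}(x_0)$. There the supremum is attained, and the functions $Q(\cdot,y)$ are uniformly bounded in $C^2$. Both claims follow.
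\end{proof}

\subsection{A Differential Inequality}
On $U$ define
\[S=I-\bar rA,\qquad J=\det S,\qquad X=S^{-1}\nabla\bar r,\qquad Y=JS^{-1}X.\]
The eigenvalues $S_i=1-\bar r\kappa_i$ lie in $[1/2,3/2]$. By Alexandrov's theorem, $\bar r$ is twice differentiable almost everywhere. At such points, derivatives of $X$ and $Y$ are computed with the Alexandrov Hessian.

\begin{proposition}\label{pointwise}
At almost every point of $U\cap\{r<1/M\}$,
\begin{equation}\label{divineq}
\dv\Big(\frac{\gamma Y}{r}\Big)\le-\gamma J\Big(\frac\lambda r+\frac12+\frac{|X|^2}{2r^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the function on $U\times\Sigma$
\[Z(x,y)=\tfrac12|x-y|^2-\bar r(x)\langle x-y,\n(x)\rangle .\]
It is nonnegative by the definition of $r$. Let $x$ be a point of twice differentiability with $r(x)<1/M$, and take $y$ from Lemma \ref{semiconcave}. Then $Z$ attains its minimum $0$ at $(x,y)$. We use only the second order expansion of $Z$ at this point. Write $\n=\n(x)$ and $c=x-r\n$, so that $y=c+r\n(y)$.

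{\it First derivatives.} We have
\[\nabla_xZ=SW,\qquad W=(x-y)^\top-\langle x-y,\n\rangle X .\]
The conditions $W=0$ and $Z=0$ give
\begin{equation}\label{first}
x-y=\tau(\n+X),\qquad \tau=\frac{2r}{1+|X|^2}.
\end{equation}
Let $\mc R$ be the linear reflection in the plane orthogonal to $\n+X$. Since $|x-c|=|y-c|$, it maps $\n$ to $\n(y)$. Hence the vectors $f_i=\mc Re_i$ form an orthonormal basis of $T_y\Sigma$. Put $X_i=\langle X,e_i\rangle$. The vector $e_i-X_i\n$ is fixed by $\mc R$, so $\langle f_i,e_i-X_i\n\rangle=1$.

{\it Second derivatives.} Write $X_{i,i}=\langle\nabla_{e_i}X,e_i\rangle$. Using $W=0$ and \eqref{first}, we find
\begin{align*}
\nabla^2_{xx}Z(e_i,e_i)&=S_i\big[1-\tau(X_{i,i}+\kappa_i+\kappa_iX_i^2)\big],\\
\nabla^2_{xy}Z(e_i,f_i)&=-S_i\langle f_i,e_i-X_i\n\rangle=-S_i,\\
\nabla^2_{yy}Z(f_i,f_i)&=1-r\langle A(y)f_i,f_i\rangle .
\end{align*}
The Hessian of $Z$ is nonnegative on the vectors $(e_i/S_i,f_i)$. Put
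\[P=\sum_i\frac{\kappa_i^2}{S_i},\qquad h=\sum_i\frac{\kappa_i}{S_i}=H+rP .\]
Summing over $i$ and using $\sum_i(S_i^{-1}-1)=rh$, we get
\begin{equation}\label{second}
\sum_i\frac{X_{i,i}+\kappa_iX_i^2}{S_i}+h\le\frac{1+|X|^2}{2}\,\big(h-H(y)\big).
\end{equation}
Now $JS^{-1}=I-r(HI-A)$, and $HI-A$ is divergence free by the Codazzi equation. Since $\nabla r=SX$, it follows that
\[\frac{\dv Y}{J}=\sum_i\frac{X_{i,i}}{S_i}-\frac{\kappa_2}{S_2}X_1^2-\frac{\kappa_1}{S_1}X_2^2 .\]
Combining this with \eqref{second} gives
\begin{equation}\label{clean}
\frac{\dv Y}{J}\le-\frac{1+|X|^2}{2}\,\big(h+H(y)\big).
\end{equation}

{\it The equation.} By \eqref{eq} at $x$ and at $y$,
\[H-H(y)=\frac{\langle c,\n-\n(y)\rangle}{2}=\frac{\langle c,x-y\rangle}{2r}.\]
Moreover $\langle c,\n\rangle=2H-2\lambda-r$. So \eqref{first} gives
\[\frac{1+|X|^2}{2}\big(H-H(y)\big)=H-\lambda-\frac r2+\frac12\langle x,X\rangle .\]
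Insert this and $h=H+rP$ into \eqref{clean}, and subtract $\langle x,Y\rangle/(2J)$ from both sides. With $x_i=\langle x,e_i\rangle$ we obtain
\[\frac{\dv(\gamma Y)}{\gamma J}\le-\lambda-\frac r2-H|X|^2-\frac{rP}{2}-\frac r2\sum_i\frac{\kappa_i}{S_i}x_iX_i .\]
Since $|\kappa_ix_iX_i|\le\kappa_i^2+x_i^2X_i^2/4$, the last two terms add up to at most $rR^2|X|^2/4$. Our choice of $M$ gives $r|H|+r^2R^2/4\le1/2$. Hence
\[\frac{\dv(\gamma Y)}{\gamma J}\le-\lambda-\frac r2+\frac{|X|^2}{2r}.\]
Finally $\langle Y,\nabla r\rangle=J|X|^2$, and \eqref{divineq} follows.
\end{proof}

\begin{theorem}\label{poincare}
For every Lipschitz function $\psi$ with compact support in $U$,
\begin{equation}\label{poin}
(1+2\lambda M)\int_{\{r<1/M\}}\psi^2\gamma\le144\int_\Sigma|\nabla\psi|^2\gamma .
\end{equation}
\end{theorem}

\begin{proof}
The field $\gamma Y/\bar r$ is the product of a positive definite, locally Lipschitz tensor with the gradient of the semiconcave function $\bar r$. So its distributional divergence is a measure with nonpositive singular part, and the density of this measure is given by the Alexandrov derivatives. On $\{\bar r=1/M\}$ the function $\bar r$ is maximal, so almost everywhere on this set $Y=0$ and the density is nonpositive. Integrating against $\psi^2$ and using \eqref{divineq},
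\[\int_{\{r<1/M\}}\psi^2J\Big(\lambda M+\frac12+\frac{|X|^2}{2r^2}\Big)\gamma\le\int_{\{r<1/M\}}\frac{2\psi\langle\nabla\psi,Y\rangle}{r}\,\gamma .\]
Since $|Y|\le2J|X|$, the integrand on the right is at most
\[J\Big(\frac{\psi^2|X|^2}{2r^2}+8|\nabla\psi|^2\Big)\gamma.\]
Now use $1/4\le J\le9/4$.
\end{proof}

\section{Area Estimate}
In this section $0\le\lambda\le\Lambda$, and we put $R_0=4\sqrt{1+\Lambda^2}$. The first lemma is an elementary form of the area growth estimates in \cite{CW}.

\begin{lemma}\label{tight}
Every nonempty properly immersed $\lambda$-surface satisfies
\[0<c(\Lambda)\le\F(\Sigma)\le2\int_{\Sigma\cap B_{R_0}}\gamma<\infty .\]
\end{lemma}
\begin{proof}
By \eqref{eq},
\[\dv(\gamma x^\top)=\gamma\big(2-\tfrac12|x|^2-\lambda\langle x,\n\rangle\big)\le\gamma\big(2+\Lambda^2-\tfrac14|x|^2\big).\]
For almost every $s$, the integral of the left side over $\Sigma\cap B_s$ is a nonnegative boundary term. Thus $\int_{\Sigma\cap B_s}|x|^2\gamma\le\frac12R_0^2\int_{\Sigma\cap B_s}\gamma$. So at least half of the Gaussian area of $\Sigma\cap B_s$ lies in $B_{R_0}$, and we let $s\to\infty$. In particular $\Sigma$ meets $B_{R_0}$. The lower bound follows from the monotonicity formula, since $|H|\le|x|/2+\Lambda$.
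\end{proof}

\subsection{Integral Curvature Estimates}
From now on $\Sigma$ is properly embedded, has genus at most $g$, and $\F=\F(\Sigma)$. The next lemma is Ilmanen's local Gauss--Bonnet estimate \cite{I}. We recall the short proof.

\begin{lemma}\label{GB}
For $R\ge1$, $\displaystyle\int_{\Sigma\cap B_R}(1+|A|^2)\le C(R,\Lambda)(g+\F)$.
\end{lemma}
\begin{proof}
For almost every $s\ge1$, the set $\Gamma_s=\Sigma\cap\partial B_s$ is a union of finitely many closed curves, say $b$ of them. Their curvature in $\mb R^3$ satisfies $|k|\le(|A|+1)/|\nabla|x||$, and Fenchel's theorem gives $2\pi b\le\int_{\Gamma_s}|k|$. By $|A|^2=H^2-2K$ and the Gauss--Bonnet theorem,
\[\int_{\Sigma\cap B_s}(|A|^2-H^2)\le8\pi g+4\pi b+2\int_{\Gamma_s}|k|\le8\pi g+4\int_{\Gamma_s}\frac{|A|+1}{|\nabla|x||}.\]
Let $\phi(s)$ be $1$ on $[0,R]$, $0$ on $[R+1,\infty)$, and linear in between. Multiply by $-(\phi^2)'(s)$ and integrate in $s$. The coarea formula gives
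\[\int_\Sigma\phi^2|A|^2\le\int_\Sigma\phi^2H^2+8\pi g+8\int_\Sigma\phi\,(|A|+1),\]
where $\phi=\phi(|x|)$. Absorb the term that is linear in $|A|$, and use $\area(\Sigma\cap B_{R+1})\le e^{(R+1)^2/4}\F$.
\end{proof}

Put $\sigma=\kappa_1-\kappa_2$, so that $2|A|^2=H^2+\sigma^2$.

\begin{lemma}\label{cutoff}
Let $R\ge1$, and let $M$ be large enough in terms of $R$ and $\Lambda$. There is a locally Lipschitz function $\eta:\Sigma\to[0,1]$, equal to $1$ where $\sigma\le M^{3/4}$ and to $0$ where $\sigma\ge M/4$, such that
\[\int_{\Sigma\cap B_R}|\nabla\eta|^2\le\frac{C(R,\Lambda)(g+\F)}{\log M}.\]
\end{lemma}

\begin{proof}
Where $\sigma>0$, the Codazzi equation reads
\[\nabla_{e_1}e_1=\frac{e_2(\kappa_1)}{\sigma}\,e_2,\qquad \nabla_{e_2}e_2=-\frac{e_1(\kappa_2)}{\sigma}\,e_1 .\]
Any local orthonormal frame satisfies $K=\dv(\nabla_{e_1}e_1+\nabla_{e_2}e_2)$. Hence, with $u=\log\sigma$,
\begin{equation}\label{codazzi}
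\dv(\nabla u+V)=2K,\qquad V=\frac{e_2(H)e_2-e_1(H)e_1}{\sigma}.
\end{equation}
By \eqref{eq}, $\nabla H=\frac12Ax^\top$. For large $M$ we have $|A|\le\sigma$ on $\{\sigma\ge M^{3/4}\}\cap B_{R+1}$, so $|V|\le(R+1)/2$ there.

Let $T=\log(M/4)-\frac34\log M$. For large $M$ we have $T\ge\frac18\log M\ge1$. Put
\[\chi(u)=\min\{(u-\tfrac34\log M)_+,\,T\},\qquad \Psi(u)=\int_{-\infty}^u\chi .\]
Then $0\le\chi\le T$ and $0\le\Psi(u)\le T\sigma$. Both functions extend by zero across the umbilic points.

Choose $\zeta\in C_c^\infty(B_{R+1})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_R$. Since $H$ is bounded on $B_{R+1}$, so are $|\nabla\zeta|$ and $|\Delta_\Sigma\zeta^2|$. Testing \eqref{codazzi} with $\zeta^2\chi(u)$ gives
\begin{align*}
\int\zeta^2\chi'|\nabla u|^2={}&-2\int K\zeta^2\chi-\int\zeta^2\chi'\langle V,\nabla u\rangle\\
&-\int\chi\langle\nabla\zeta^2,V\rangle+\int\Psi(u)\,\Delta_\Sigma\zeta^2 .
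\end{align*}
We absorb the second term on the right by Young's inequality, and use $|2K|\le|A|^2$ and $\sigma\le\sqrt2|A|$. This yields
\[\int\zeta^2\chi'|\nabla u|^2\le CT\int_{\Sigma\cap B_{R+1}}(1+|A|^2)\le CT(g+\F).\]
Since $\chi'\in\{0,1\}$, the function $\eta=1-\chi(u)/T$ has the required properties.
\end{proof}

\subsection{The Area Bound}
\begin{proof}[Proof of Theorem \ref{areathm}]
We may assume $\lambda\ge0$. By Lemma \ref{tight}, $\F$ is finite. Let $R=R_0+101$ and $M\ge M_0$, where $M_0$ is large. All constants, including $M_0$, depend only on $\Lambda$.

Let $\phi$ be a radial cutoff function equal to $1$ on $B_{R_0}$ and to $0$ outside $B_{R_0+100}$, with $|\nabla\phi|\le1/100$. Take $\eta$ from Lemma \ref{cutoff}. Then $\psi=\phi\eta$ has compact support in $U$, and
\[144\int_\Sigma|\nabla\psi|^2\gamma\le\frac\F8+\frac{C(g+\F)}{\log M}.\]
Split $\Sigma\cap B_{R_0}$ into three parts.
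\begin{itemize}
\item The part where $\sigma>M^{3/4}$ has area at most $C(g+\F)M^{-3/2}$, by Lemma \ref{GB}.
\item The part where $\sigma\le M^{3/4}$ and $r\ge1/M$ has area at most $CM$, by Lemma \ref{volume}.
\item On the remaining part $\psi=1$ and $r<1/M$, so Theorem \ref{poincare} bounds its Gaussian area.
\end{itemize}
Together with Lemma \ref{tight}, this gives
\[\frac\F2\le\frac{C(g+\F)}{M^{3/2}}+CM+\frac\F8+\frac{C(g+\F)}{(1+\lambda M)\log M}.\]
We have $(1+\lambda M)\log M\le CM^{3/2}$. After enlarging $M_0$, we can absorb every $\F$ on the right. So there is $C_1\ge1$ such that
\[\F\le C_1M+\frac{C_1g}{(1+\lambda M)\log M}\qquad\text{for all }M\ge M_0 .\]
We may assume $M_0\ge2C_1$. If $\F<2C_1M_0$, then \eqref{areaineq} is clear. Otherwise take $M=\F/(2C_1)\ge\sqrt\F$, which gives
\[\F\,(1+\lambda M)\log M\le2C_1g.\]
This implies \eqref{areaineq}.
\end{proof}

\section{Compactness}
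Let $\Sigma_i$ be as in Theorem \ref{main}, with $\lambda_i\to\lambda$. We pass to subsequences freely. By Theorem \ref{areathm} and Lemma \ref{GB}, the area and the total curvature of $\Sigma_i$ are uniformly bounded in every ball. By the monotonicity formula, the area ratios are locally uniformly bounded as well.

\subsection{Convergence Away from Points}
\begin{lemma}\label{epsreg}
Let $N_j$ be oriented surfaces, properly immersed in an open set $O\subset\mb R^3$, with $H=\langle b_j+c_jx,\n\rangle+d_j$ for bounded sequences $b_j\in\mb R^3$ and $c_j,d_j\in\mb R$. If $\int_{N_j}|A|^2\le1$, then $A$ and all its derivatives are uniformly bounded on compact subsets of $O$.
\end{lemma}
\begin{proof}
This is the blow-up argument of \cite{CS,W}. Suppose $|A|$ is unbounded on a compact set. In a slightly larger domain, rescale at the points that maximize the product of $|A|$ and the distance to the boundary. By elliptic estimates, a subsequence converges smoothly to a complete, oriented, nonflat minimal surface with $\int|A|^2\le1$. But for such a surface $\int|A|^2$ is a positive multiple of $8\pi$ \cite{O}. The bounds on the derivatives follow from Schauder estimates.
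\end{proof}

We may assume that the measures $|A|^2\,d\mu_{\Sigma_i}$ converge to a Radon measure. Let $\mc S$ be the locally finite set of its atoms of mass at least $1$. Off $\mc S$, Lemma \ref{epsreg} gives local curvature bounds. By the compactness theorem for immersions with local bounds on area and curvature \cite{Bre}, $\Sigma_i$ converges smoothly on $\mb R^3\setminus\mc S$ to a proper immersion
\[\iota:\hat\Sigma_0\to\mb R^3\setminus\mc S\]
which satisfies \eqref{eq}. Here sheets with the same image are kept distinct in $\hat\Sigma_0$. No area concentrates at $\mc S$, because the area ratios are bounded. So the convergence also holds in the sense of varifolds in $\mb R^3$. The limit is nonempty by Lemma \ref{tight}. By monotonicity, the convergence also holds locally in the Hausdorff sense.

\subsection{Removable Singularities}
\begin{lemma}\label{removable}
After adding finitely many points over each $p\in\mc S$, the map $\iota$ extends to a smooth proper immersion $\iota:\hat\Sigma\to\mb R^3$ satisfying \eqref{eq}.
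\end{lemma}
\begin{proof}
The limit has finite total curvature near $p$. When we blow up at $p$, the total curvature therefore tends to zero on compact subsets of $\mb R^3\setminus\{0\}$. By Lemma \ref{epsreg}, the blow-ups subconverge smoothly there to a totally geodesic surface. This is a tangent cone of a varifold with bounded mean curvature, so it is a finite union of planes through the origin.

Hence $\iota$ is transverse to all small spheres $\partial B_s(p)$, and $\iota^{-1}(B_s(p))$ is a finite union of annuli. After rescaling, the cross-section of each annulus is $C^1$ close to a cover of a great circle. The cross-section is also a smooth limit of simple closed curves in $\Sigma_i\cap\partial B_s(p)$, so the cover has degree one.

Thus each annulus has density one at $p$. As a varifold it has bounded mean curvature across $p$, since its area in $B_s(p)$ is $O(s^2)$. By Allard's theorem \cite{Al} and Schauder estimates, it closes up to a smooth disk.
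\end{proof}

\subsection{Multiplicity}
Let $p\in\iota(\hat\Sigma)$ have $m$ preimages. The corresponding $m$ disks cannot cross transversally, because the $\Sigma_i$ are embedded. So they are graphs over a common tangent plane at $p$. Over any small annulus around $p$, they are limits of disjoint graphs in $\Sigma_i$. We can therefore order them as $u_1\le\dots\le u_m$. The gaps between consecutive graphs in $\Sigma_i$ lie alternately inside and outside $\Omega_i$.

\begin{proposition}\label{positive}
If $\lambda>0$, then $\iota$ is self-touching, and no two sheets agree on an open set.
\end{proposition}
\begin{proof}
Consecutive sheets have opposite normals at $p$. By \eqref{eq}, their mean curvatures at $p$ add up to $2\lambda>0$. In particular they do not agree on an open set.

Suppose that the gap between the graphs converging to $u_j$ and $u_{j+1}$ lies in $\Omega_i$. Then the upper normal points up and the lower normal points down. So at $p$ the sum of the mean curvatures is $-\Delta(u_{j+1}-u_j)\le0$, a contradiction. Since the gaps alternate, $m\le2$.
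\end{proof}

Now let $\lambda=0$. By the strong maximum principle, $u_1=\dots=u_m$. So $\Sigma=\iota(\hat\Sigma)$ is a properly embedded self-shrinker. Any two properly embedded self-shrinkers intersect (\cite[Appendix C]{CCMS}, see also \cite{CM2}), so $\Sigma$ is connected and $m$ is constant. Over each compact connected domain in $\Sigma\setminus\mc S$, the nearby part of $\Sigma_i$ consists of $m$ normal graphs ordered by height. In particular $\hat\Sigma$ consists of $m$ copies of $\Sigma$. We may assume that the pattern of gaps lying in $\Omega_i$ does not depend on $i$.

\begin{proposition}\label{zero}
If $\lambda=0$, then $m\le2$. If $m=2$, then for large $i$ we have $\lambda_i>0$, and each compact subset of $\mb R^3\setminus\Sigma$ lies in $\Omega_i$. Moreover, the distance between the sheets is locally $O(\lambda_i)$ on $\Sigma\setminus\mc S$.
\end{proposition}
\begin{proof}
Points have zero capacity and $0<\F(\Sigma)<\infty$. Hence there is no constant $C$ such that
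\begin{equation}\label{nostab}
\int_\Sigma\psi^2\gamma\le C\int_\Sigma|\nabla\psi|^2\gamma\qquad\text{for all }\psi\in C_c^\infty(\Sigma\setminus\mc S).
\end{equation}

Suppose that one of the gaps lies in $\Omega_i$. Transplant $\psi\in C_c^\infty(\Sigma\setminus\mc S)$ to a graph bounding this gap. On the support of $\psi$, the curvature is bounded and the inscribed radius tends uniformly to $0$. Apply Theorem \ref{poincare} with $R$ and $M$ large and independent of $i$. In the limit we get \eqref{nostab} with $C=144$, a contradiction.

So no gap lies in $\Omega_i$, and $m\le2$. Suppose $m=2$. The regions beyond the two sheets lie in $\Omega_i$, and Hausdorff convergence gives the claim about compact sets. If $\lambda_i=0$ for infinitely many $i$, we could exchange the two sides of $\Sigma_i$ and reach the same contradiction. So $\lambda_i>0$ for large $i$.

Let $w_i>0$ be the difference of the two heights. Subtracting the equations of the two graphs gives $L_iw_i=2\lambda_i$, where the linear operators $L_i$ converge locally smoothly to
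\[L=\Delta-\tfrac12\langle x,\nabla\cdot\rangle+|A|^2+\tfrac12 .\]
Fix $q\in\Sigma\setminus\mc S$. By the Harnack inequality, $w_i\le C(w_i(q)+\lambda_i)$ on compact sets. Suppose $\lambda_i/w_i(q)\to0$ along a subsequence. Then $w_i/w_i(q)$ subconverges to a positive solution of $Lw=0$ on $\Sigma\setminus\mc S$. Testing this equation with $\psi^2\gamma/w$ gives \eqref{nostab} with $C=2$. This is impossible, so $w_i=O(\lambda_i)$ locally.
\end{proof}

\subsection{Neck Pinching Points}
\begin{proposition}\label{necks}
Every $p\in\mc S$ is a neck pinching point, and in particular has two preimages. The number $k$ of components of $\hat\Sigma$ is at most $C(\Lambda)(1+g)$, and
\begin{equation}\label{count}
\genus(\hat\Sigma)+\#\mc S\le g+k-1 .
\end{equation}
\end{proposition}
\begin{proof}
Let $B$ be a small ball centered at $p$. For large $i$, the surface $\Sigma_i\cap B$ has $m\le2$ boundary curves. It has no closed component, because $H$ is bounded and $B$ is small.

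Suppose that $m=1$, or that $\Sigma_i\cap B$ is disconnected for infinitely many $i$. Then each component converges as a varifold to a smooth disk with multiplicity one. By Allard's theorem and Schauder estimates, the convergence is smooth near $p$. This contradicts the concentration of curvature at $p$. So $p$ is a neck pinching point.

Each component of $\hat\Sigma$ has Gaussian area at least $c(\Lambda)$ by Lemma \ref{tight}. So the bound on $k$ follows from Theorem \ref{areathm}.

Choose any $n$ points of $\mc S$. Take a large connected compact piece of each component of $\hat\Sigma$, and remove small disks around the points lying over $\mc S$. For large $i$, the resulting $k$ surfaces embed disjointly in $\Sigma_i$. Attach to them the $n$ connected surfaces $\Sigma_i\cap B$ at the chosen points, each along its two boundary curves. The pattern of the gluing is a graph with $k$ vertices and $n$ edges, whose first Betti number is at least $n-k+1$. Each independent cycle adds one to the genus. Hence the total genus of the $k$ pieces is at most $g-(n-k+1)$. Exhausting $\hat\Sigma$ and $\mc S$ gives \eqref{count}.
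\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda>0$, then Propositions \ref{positive} and \ref{necks} give (1). If $\lambda=0$, then $k=m\le2$ by Proposition \ref{zero}. When $m=1$, Proposition \ref{necks} gives $\mc S=\emptyset$ and $\genus(\Sigma)\le g$, which is (2). When $m=2$, Propositions \ref{zero} and \ref{necks} give (3).
\end{proof}

\begin{remark}
Touching does occur in (1). For $\lambda>1/\sqrt2$, let $\Omega$ be the disjoint union of the half-space $\{x_3>2\lambda\}$ and the ball of radius $\sqrt{\lambda^2+4}-\lambda$ about the origin. Its boundary is a $\lambda$-surface, and the two components touch in the limit $\lambda\to1/\sqrt2$.
\end{remark}

\section{Rigidity and Doubling of the Sphere}
Let $\mb S$ be the sphere of radius $2$ about the origin. On $\mb S$, the linearization of $H-\langle x,\n\rangle/2$ is $-L=-(\Delta+1)$. The eigenvalues of $-\Delta$ are $j(j+1)/4$ for $j=0,1,\dots$, so $L$ is invertible.

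\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose there are counterexamples $\Sigma_i=\partial\Omega_i$, with $\Omega_i$ bounded, $\lambda_i\ge0$ and $\lambda_i\to0$. By Lemma \ref{tight} and the diameter bound, the sets $\Omega_i$ lie in a fixed ball. This excludes alternative (3) of Theorem \ref{main}. So a subsequence converges smoothly, with multiplicity one, to a closed embedded self-shrinker of genus zero. By Brendle's theorem \cite{B3}, the limit is $\mb S$.

We finish as in \cite{Sun}. Since $L$ is invertible, the implicit function theorem gives exactly one $\lambda$-surface $C^{2,\alpha}$ close to $\mb S$ for each small $\lambda$. It must be the round one, which is a contradiction.
\end{proof}

For Theorem \ref{example}, we join two nearly concentric spheres by a small catenoidal neck. Rotationally symmetric solutions starting from a small neck were also used in \cite{CLW2}.

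\begin{proof}[Proof of Theorem \ref{example}]
Let $(\rho,z)$ be cylindrical coordinates. For small $a>0$ and $(s,\beta)\in[-1,1]\times[0,2]$, put
\[\eps=a\log(1/a),\qquad\lambda=\beta\eps .\]
Consider the profile curve of the rotationally symmetric $\lambda$-surface through $(a,2+s\eps)$ with normal $\partial_\rho$ at that point. All estimates below are uniform in $(s,\beta)$ as $a\to0$.

{\it Step 1: the neck.} After translating vertically and dilating by $1/a$, the curve converges smoothly to a catenary. So it leaves its initial point as two graphs $z^+(\rho)>z^-(\rho)$. For $z=z^\pm$ and $p=z'/\sqrt{1+z'^2}$, equation \eqref{eq} becomes
\[-\frac{(\rho p)'}{\rho}=\frac12\Big(z\sqrt{1-p^2}-\rho p\Big)\mp\lambda .\]
The sphere $\mb S$ corresponds to $z=\sqrt{4-\rho^2}$, $p=-\rho/2$ and $\lambda=0$. Put
\[\xi=z-\sqrt{4-\rho^2},\qquad q=\rho p+\rho^2/2.\]
At $\rho=2a$ we have $q=\pm a(1+o(1))$ and $\xi=s\eps+O(a)$. Subtracting the equation of $\mb S$, we find that for $\rho\le1$ and $|p|\le7/8$,
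\[|q'|\le C\Big(\rho|\xi|+\rho\lambda+\rho|q|+\frac{q^2}{\rho}\Big),\qquad \xi'=\frac q\rho\Big(1+O\Big(\rho^2+\frac{q^2}{\rho^2}\Big)\Big).\]

Fix a small $\delta>0$. Consider an interval starting at $2a$ and contained in $[2a,\delta]$, on which $|\xi|\le4\eps$ and $|q|\le\frac32a+\eps\rho$. There $|p|\le7/8$ and $|q'|\le C(\eps\rho+a^2/\rho)$. Integrating twice, we get
\begin{equation}\label{neckest}
\begin{split}
q&=\pm a(1+o(1))+O(\eps\rho^2),\\
\xi&=s\eps\pm(1+o(1))\,a\log(\rho/a)+O(a+\eps\rho^2),
\end{split}
\end{equation}
with constants independent of $\delta$. For small $\delta$ and $a$, these estimates strictly improve the assumed bounds. So \eqref{neckest} holds on all of $[2a,\delta]$.

Since $\eps\rho^2\le a\delta^2\log(\rho/a)+a$, it follows that $z^+>z^-$ on $[Na,\delta]$ for a large fixed $N$. On $(a,Na]$ the same holds by the convergence to the catenary.

{\it Step 2: the linear limit.} Away from the north pole, write the two sheets as normal graphs $u^\pm$ over $\mb S$. Let $U_N$ and $U_S$ be the rotationally symmetric solutions of $LU=0$ that are smooth and equal to $1$ at the north pole and at the south pole, respectively. They are linearly independent because $L$ is invertible.

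By \eqref{neckest} and the equation, the functions $u^\pm/\eps$ subconverge in $C^1$ on compact subsets of $\{0<\rho\le\delta\}$. Every limit solves $Lu=\pm\beta$ and tends to $s\pm1$ at the north pole. This determines the limit, so
\begin{equation}\label{linlimit}
u^\pm/\eps=\pm\beta+\big(s\pm(1-\beta)\big)U_N+o(1).
\end{equation}

{\it Step 3: closing up.} Let $\Gamma$ be the circle $\rho=\delta$ in the northern hemisphere. Consider rotationally symmetric normal graphs over the part of $\mb S$ south of $\Gamma$ that solve \eqref{eq} with a small constant $\ell$, for the normal pointing away from the origin. Apply the implicit function theorem to the Dirichlet problem on a small cap around the south pole, and continue the solutions by the ODE. This gives a smooth family of such graphs,
\[u=-\ell+tU_S+O(t^2+\ell^2).\]
Their Cauchy data on $\Gamma$ form, near the origin, the zero set of a smooth function $\Phi(u,u',\ell)$. The linear part of $\Phi$ is the Wronskian of $u+\ell$ and $U_S$.

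The sheet $u^\pm$ has $\ell=\mp\lambda$. By \eqref{linlimit}, the two functions $\Phi(u^\pm,(u^\pm)',\mp\lambda)/\eps$ converge uniformly to a fixed nonzero multiple of $s\pm(1-\beta)$. They are continuous in $(s,\beta)$. The affine map
\[(s,\beta)\mapsto(s+1-\beta,\ s-1+\beta)\]
is invertible and vanishes at the interior point $(0,1)$. By degree theory, for each small $a$ both functions vanish at some $(s,\beta)=(0,1)+o(1)$.

For these parameters, both sheets close up smoothly at the south pole. South of $\Gamma$ they satisfy $u^\pm=\pm\eps+o(\eps)$, so they are disjoint there. Together with Step 1, this gives an embedded sphere which solves \eqref{eq} with $\lambda=(1+o(1))\eps>0$. Its normal $\n$ points into the thin region that it encloses, so its constant with respect to the outward normal is negative. As $a\to0$, these spheres converge to $\mb S$ with multiplicity two, and the north pole is the only neck pinching point.
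\end{proof}

\end{document}
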